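\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\Proof}{\noindent{\sl Proof.}\quad}
\newcommand{\cvd}{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of approximate Gibbs sampling\\ by means of PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai Pra, Scoppola and Scoppola proved that, under a variance condition, the stationary measure of a Probabilistic Cellular Automaton with inertia approaches a Gibbs measure with pair interaction in total variation. We prove their theorem in a few lines, and with half of the variance condition, by differentiating the stationary measure once in the inertial parameter. In the Dobrushin regime the convergence follows directly from a Poincar\'e inequality for the Gibbs measure, with no study of the correlations of the automaton. The proofs are self-contained.
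\end{abstract}

\tableofcontents

\section{Introduction}

A Probabilistic Cellular Automaton (PCA) is a Markov chain on spin configurations in which all sites are refreshed at once, independently given the current configuration. Such chains are well suited to parallel computation, but their stationary measures are hard to prescribe. Building on \cite{ISS}, Dai Pra, Scoppola and Scoppola \cite{DSS} associated to every summable pair interaction a reversible PCA in which each spin flips with probability of the order of a parameter $\delta$. They showed that it samples the Gibbs measure in a volume $V$ with vanishing error if $\delta^2|V|\to0$ and a variance condition holds. They then verified this condition in the Dobrushin uniqueness regime.

The proof in \cite{DSS} bounds the total variation distance by a $\chi^2$ distance, expands two partition functions to second order in $\delta$, and uses the cancellation of the first order terms. The variance condition is therefore needed for two measures, the stationary one and an auxiliary one. It is checked by computing the local specifications of these measures, estimating their Dobrushin coefficients, and invoking F\"ollmer's covariance estimate \cite{Fo}. The same $\chi^2$ scheme was later combined with a cluster expansion to treat the planar Ising model at low temperature \cite{PSS}.

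In this paper we replace this argument by two observations.
\begin{itemize}
\item The observable in the variance condition is, up to centering, the logarithmic derivative in $\delta$ of the stationary measure. One integration then proves the theorem. There is no auxiliary measure, no second derivative and no cancellation.
\item The density of the stationary measure with respect to the Gibbs measure changes by a factor $1+O(\delta)$ when one spin is flipped. Inserting this density in the Poincar\'e inequality of the Gibbs measure settles the Dobrushin case. Neither the specifications of the stationary measure nor F\"ollmer's estimate is needed.
\end{itemize}

The general tools are known. The first observation is an instance of the standard bound of total variation by the Fisher length of a curve of measures. The Poincar\'e inequality under Dobrushin's condition is contained in \cite[Theorem 2.1]{Wu} and goes back to Liggett's $M<\varepsilon$ theorem \cite{Li}. We include a proof, based on M.-F.~Chen's idea of testing a contraction on an eigenfunction (see \cite[Theorem 13.1]{LP}). Applying a Poincar\'e inequality to the exponential of a Lipschitz function is a classical device in concentration of measure \cite{GM,AS}.

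The work closest to the second observation is \cite[Theorem 3.1]{LSZ}, where a functional inequality for the unperturbed measure is also used to show that local perturbations of size $o(|V|^{-1/2})$ are negligible. That result assumes approximate tensorization of entropy and a factor graph of bounded degree. We need only the more elementary Poincar\'e inequality, and the interaction may have infinite range.

\subsection{Definitions}

Let $(J_{ij})_{i,j\in\Z^d}$ be a symmetric matrix with zero diagonal and $J:=\sup_i\sum_j|J_{ij}|<\infty$. Fix a finite set $V\subset\Z^d$; sums over sites run over $V$ unless otherwise stated. For $\s\in\{-1,1\}^V$ put
\[
x_i(\s)=\s_i\sum_jJ_{ij}\s_j\in[-J,J],\qquad H(\s)=-\sum_ix_i(\s),\qquad \pi^G(\s)\propto e^{-H(\s)}.
\]
Given $q\ge0$, the PCA of \cite{DSS} jumps from $\s$ to $\tau$ with probability proportional to $e^{-H(\s,\tau)}$, where
\[
H(\s,\tau)=-\sum_{i,j}J_{ij}\tau_i\s_j+q\sum_i(1-\s_i\tau_i).
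\]
Since $H(\s,\tau)=H(\tau,\s)$, the chain is reversible for $\pi^{PCA}(\s)\propto\sum_\tau e^{-H(\s,\tau)}$. Set $\delta=e^{-2q}$ and $\phi_i=e^{-2x_i}$. Summing over $\tau_i=\pm\s_i$ at each site gives, as in \cite{DSS},
\[
\sum_\tau e^{-H(\s,\tau)}=\prod_i\left(e^{x_i}+\delta e^{-x_i}\right)=e^{-H(\s)}f_\delta(\s),
\qquad f_\delta:=\prod_i(1+\delta\phi_i).
\]
We write $\nu(g)$ for the mean of $g$ under $\nu$, and define for $t\ge0$
\[
\pi_t=\frac{f_t}{\pi^G(f_t)}\,\pi^G,\qquad
S_t=\frac{d}{dt}\log f_t=\sum_i\frac{\phi_i}{1+t\phi_i}.
\]
Thus $\pi_0=\pi^G$ and $\pi_\delta=\pi^{PCA}$. Finally, $\|\mu-\nu\|_{TV}=\frac12\sum_\s|\mu(\s)-\nu(\s)|$.

\subsection{Results}

\begin{theorem}\label{main}
For every $V$ and $\delta$,
\begin{equation}\label{length}
\|\pi^{PCA}-\pi^G\|_{TV}\le\frac12\int_0^\delta\sqrt{\Var_{\pi_t}(S_t)}\,dt .
\end{equation}
In particular, $\|\pi^{PCA}-\pi^G\|_{TV}\to0$ as $|V|\to\infty$ provided that
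\begin{itemize}
\item[(a)] $\delta=\delta(|V|)$ satisfies $\delta^2|V|\to0$;
\item[(b)] for some $\delta_0>0$, $\displaystyle A:=\sup_V\sup_{t\in[0,\delta_0]}\frac1{|V|}\Var_{\pi_t}(S_t)<\infty$.
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{DSS} (Theorem 1.1 there), in which (b) is assumed both for $\pi_t$ and for the auxiliary measure $\tilde\pi_t\propto f_t^2\,\pi^G$. We next consider the Dobrushin condition
\begin{equation}\label{dob}
\gamma:=\sup_{i\in\Z^d}\sum_{j\in\Z^d}\tanh(2|J_{ij}|)<1 .
\end{equation}

\begin{theorem}\label{high}
Assume (\ref{dob}), and put $K=8Je^{2J}$ and $\varepsilon=\dfrac{(e^{K\delta}-1)^2|V|}{4(1-\gamma)}$. If $\varepsilon<1$, then
\[
\|\pi^{PCA}-\pi^G\|_{TV}\le\frac12\sqrt{\frac{\varepsilon}{1-\varepsilon}} .
\]
In particular, the distance tends to zero under (a).
\end{theorem}

In \cite{DSS} this convergence is reached through the following statement (Proposition 1.2 there). Neither of the theorems above depends on it, but it also has a short proof, which we include.

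\begin{proposition}\label{var}
Under (\ref{dob}), condition (b) holds, and it also holds with $\tilde\pi_t$ in place of $\pi_t$.
\end{proposition}

\subsection{Discussion and open problems}

\begin{itemize}
\item[1-] {\bf Beyond the Dobrushin condition}

The proof of Theorem \ref{high} uses (\ref{dob}) only through the Poincar\'e inequality (\ref{PG}) below. So (a) implies convergence whenever this inequality holds with some constant independent of $V$. For the nearest neighbor ferromagnet this is the case at every temperature above the critical one, as a consequence of the uniform logarithmic Sobolev inequality of \cite{BD}.

\item[2-] {\bf Low temperature}

Theorem \ref{main} makes no assumption on the temperature, but we do not verify (b) in the coexistence region. It would be interesting to recover the results of \cite{PSS} from (\ref{length}) without a cluster expansion.
\end{itemize}

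\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Differentiating $\pi_t=f_t\pi^G/\pi^G(f_t)$ gives $\frac{d}{dt}\pi_t(\s)=\pi_t(\s)\,[S_t(\s)-\pi_t(S_t)]$. Hence, by the Cauchy--Schwarz inequality,
\[
\sum_\s|\pi_\delta(\s)-\pi_0(\s)|\le\int_0^\delta\pi_t\big(|S_t-\pi_t(S_t)|\big)\,dt\le\int_0^\delta\sqrt{\Var_{\pi_t}(S_t)}\,dt ,
\]
which is (\ref{length}). Under (a) and (b) we have $\delta\le\delta_0$ for large $|V|$, and then the distance is at most $\frac12\delta\sqrt{A|V|}\to0$. \cvd

\subsection{The Poincar\'e inequality}

Let $\s^i$ be $\s$ with the spin at $i$ flipped, and let $\|\cdot\|$ be the supremum norm. The discrete derivative
\[
D_ig(\s)=\tfrac12\s_i\,[g(\s)-g(\s^i)]
\]
does not depend on $\s_i$, and neither does $g-\s_iD_ig$.

\begin{lemma}\label{poinc}
Let $\nu\propto e^{U}$ be a probability on $\{-1,1\}^V$, and put $c_{ij}=\tanh\|D_jD_iU\|$. If $\sum_{j\ne i}c_{ij}\le\kappa<1$ for all $i$, then for every function $g$
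\[
\Var_\nu(g)\le\frac1{1-\kappa}\sum_i\nu\big((D_ig)^2\big).
\]
\end{lemma}

\Proof
Let $E_i$ be the conditional expectation under $\nu$ given the spins outside $i$. Then $E_ig=p\,g_++(1-p)\,g_-$, where $p=\frac12(1+\tanh D_iU)$ and $g_\pm$ is $g$ with $\s_i$ set to $\pm1$. Fix $j\neq i$, and denote evaluation at $\s^j$ by a prime. From
\[
\tfrac12|\tanh(a+b)-\tanh(a-b)|=\frac{\sinh 2|b|}{\cosh2a+\cosh2b}\le\tanh|b|
\]
we get $|p'-p|\le c_{ij}$. Therefore the identity
\[
(E_ig)'-E_ig=p\,(g_+'-g_+)+(1-p)(g_-'-g_-)+(p'-p)(g_+'-g_-')
\]
gives $\|D_jE_ig\|\le\|D_jg\|+c_{ij}\|D_ig\|$. Since also $D_iE_ig=0$, the seminorm $R(g)=\sum_j\|D_jg\|$ satisfies
\begin{equation}\label{contr}
R(E_ig)\le R(g)-(1-\kappa)\|D_ig\| .
\end{equation}

The operator $L=\sum_i(I-E_i)$ is self-adjoint on $L^2(\nu)$ and vanishes on constants. If $Lg=\lambda g$ with $g$ nonconstant, then $R(g)>0$ and $(|V|-\lambda)g=\sum_iE_ig$. Summing (\ref{contr}) over $i$ gives $(|V|-\lambda)R(g)\le(|V|-1+\kappa)R(g)$, that is, $\lambda\ge1-\kappa$. Hence, for every $g$,
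\[
(1-\kappa)\Var_\nu(g)\le\nu(gLg)=\sum_i\nu\big((g-E_ig)^2\big)\le\sum_i\nu\big((D_ig)^2\big).
\]
The last step holds because $g-E_ig=(\s_i-E_i\s_i)D_ig$ and the conditional variance of $\s_i$ is at most $1$. \cvd

For $U=-H$ we have $D_jD_iU=2J_{ij}$. So (\ref{dob}) implies
\begin{equation}\label{PG}
\Var_{\pi^G}(g)\le\frac1{1-\gamma}\sum_i\pi^G\big((D_ig)^2\big).
\end{equation}

\subsection{Proof of Theorem \ref{high}}

Flipping $\s_i$ changes $x_i$ by at most $2J$, and $x_l$ by $2|J_{li}|$ for $l\ne i$. Thus
\begin{equation}\label{flip}
\sum_l|x_l(\s^i)-x_l(\s)|\le4J .
\end{equation}
Write $f=f_\delta$. We have $\log f=\sum_lu(x_l)$, where $u(x)=\log(1+\delta e^{-2x})$ satisfies $|u'|\le2\delta e^{2J}$ on $[-J,J]$. By (\ref{flip}), $|\log f(\s^i)-\log f(\s)|\le K\delta$, so $|D_if|\le\frac12(e^{K\delta}-1)f$. Inequality (\ref{PG}) with $g=f$ now gives
\[
\Var_{\pi^G}(f)\le\varepsilon\,\pi^G(f^2)=\varepsilon\,\Var_{\pi^G}(f)+\varepsilon\,\pi^G(f)^2 .
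\]
For $\varepsilon<1$ it follows that
\[
2\|\pi^{PCA}-\pi^G\|_{TV}=\frac{\pi^G\big(|f-\pi^G(f)|\big)}{\pi^G(f)}\le\frac{\sqrt{\Var_{\pi^G}(f)}}{\pi^G(f)}\le\sqrt{\frac{\varepsilon}{1-\varepsilon}} .
\]
Under (a), $\varepsilon=O(\delta^2|V|)\to0$. \cvd

\subsection{Proof of Proposition \ref{var}}\label{pvar}

Regard the $x_l$ as polynomials on the solid cube $[-1,1]^V$, where still $|x_l|\le J$. The numbers $a_{li}=\sup|\partial_ix_l|\le|J_{li}|+J\mathbf 1_{\{l=i\}}$ have row and column sums at most $2J$. For $j\ne i$, the derivative $\partial_j\partial_ix_l$ equals $J_{ij}$ if $l\in\{i,j\}$ and vanishes otherwise.

For $u(x)=\log(1+te^{-2x})$ we have $|u'|\le2te^{2J}$ and $|u''|\le4te^{2J}$ on $[-J,J]$. Since $D_jD_i\log f_t$ is an average of $\partial_j\partial_i\sum_lu(x_l)$ over $(\s_i,\s_j)\in[-1,1]^2$, the chain rule gives
\[
\sum_{j\ne i}\|D_jD_i\log f_t\|\le4te^{2J}\Big(\sum_{l,j}a_{li}a_{lj}+\sum_j|J_{ij}|\Big)\le Bt,\qquad B:=4J(4J+1)e^{2J}.
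\]

Choose $\delta_0\in(0,1]$ with $4B\delta_0\le1-\gamma$, and let $t\le\delta_0$. The measures $\pi_t$ and $\tilde\pi_t$ correspond to $U=-H+k\log f_t$ with $k=1$ and $k=2$. As $\tanh$ is increasing and $1$-Lipschitz, Lemma \ref{poinc} applies to both with $\kappa=(1+\gamma)/2\ge\gamma+2Bt$.

Finally, $S_t=\sum_lv_t(x_l)$, where $v_t(x)=1/(e^{2x}+t)$ satisfies $|v_t'|\le2e^{2J}$ on $[-J,J]$. By (\ref{flip}), $\|D_iS_t\|\le K/2$. So under either measure the variance of $S_t$ is at most $K^2|V|/(2(1-\gamma))$. \cvd

\section{The mean field Ising model}

We close with an example in which (\ref{length}) gives more than Theorem \ref{high}. Let $|V|=n$ and $J_{ij}=\beta/(2n)$ for distinct $i,j\in V$, with $0\le\beta<1$. A heuristic computation in \cite[Section 3]{DSS} indicates that here (a) can be relaxed to $\delta\to0$. (The diagonal couplings kept there only shift $q$ by $\beta/(2n)$.) Below, $C$ denotes constants that depend only on $\beta$.

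\begin{proposition}
In this model $\|\pi^{PCA}-\pi^G\|_{TV}\le C\delta$ for all $n$ and $\delta$.
\end{proposition}

\Proof
We have $J\le1/2$ and $\gamma\le\beta$ for all $n$. By Section \ref{pvar}, there is $\delta_0=\delta_0(\beta)\in(0,1]$ such that Lemma \ref{poinc} applies to $\pi_t$ with $\kappa=(1+\beta)/2$ for $t\le\delta_0$. We may assume $\delta\le\delta_0$, since the distance is at most $1$.

The magnetization $m=\frac1n\sum_i\s_i$ has mean zero by spin-flip symmetry, and $D_im=1/n$. The lemma therefore gives $\pi_t(m^2)\le C/n$. Since $x_l=\frac\beta2(\s_lm-\frac1n)$, we have $S_t=n\,w(m)$ with
\[
w(m)=\sum_{s=\pm1}\frac{1+sm}{2}\;v_t\Big(\frac\beta2\Big(sm-\frac1n\Big)\Big).
\]
The function $w$ is even and $|w''|\le C$ on $[-1,1]$, so $|w'(m)|\le C|m|$ and $|D_iS_t|\le C(|m|+2/n)$. A second application of the lemma gives $\Var_{\pi_t}(S_t)\le C\big(n\,\pi_t(m^2)+1/n\big)\le C$, and (\ref{length}) concludes the proof. \cvd

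\end{document}
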